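\documentclass{amsart}
\usepackage{amssymb}

\def\bB{\mathbf{B}}\def\bR{\mathbf{R}}\def\bS{\mathbf{S}}\def\bT{\mathbf{T}}
\def\cE{\mathcal{E}}\def\cL{\mathcal{L}}\def\cR{\mathcal{R}}\def\cW{\mathcal{W}}
\def\al{\alpha}\def\bt{\beta}\def\g{\gamma}\def\ka{\kappa}\def\si{\sigma}
\def\om{\omega}\def\Om{\Omega}\def\Si{\Sigma}\def\Lam{\Lambda}\def\vp{\varphi}
\def\grad{\nabla}\def\la{\langle}\def\ra{\rangle}
\def\dd{\,\mathrm{d}}\def\rI{\mathrm{I}}\def\indc{\mathbf{1}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title[Fractional Diffusion at a Lambert Wall]{Fractional Diffusion at a Lambert Wall:\\ All Orders, Lipschitz Domains, Optimal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider radiative transfer in a half-space or in a bounded Lipschitz domain, with an emitting wall that reflects diffusely with albedo $\al$. Let the scattering coefficient at depth $\tau$ be $\si\tau^{\g-1}$, where $0<\g<2$. We prove that, as $\si\to+\infty$ with $1-\al$ of order $1/\si$, the intensity on the wall converges to the solution of a nonlocal equation. In the half-space this is a fractional diffusion equation for $(-\Delta)^{\g/2}$. The convergence holds in operator norm on $L^2$, at the rate $\si^{-\min(1,2/\g-1)}$, and this rate is optimal in every such domain. Bardos, Golse and Moyano proved weak convergence for $\g=1$ in the half-space. Our theorem answers their questions on other powers of the Laplacian and on other domains.
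\end{abstract}

\maketitle

\section{Introduction}

In a strongly scattering medium, solutions of the linear Boltzmann equation are close to solutions of a diffusion equation \cite{LK,BLP,BSS}. A fractional diffusion may appear instead when the equilibrium has a heavy tail \cite{MMM,CMP}.

Bardos, Golse and Moyano \cite{BGM} found another mechanism. They study a homogeneous half-space with scattering coefficient $\si$, bounded by a Lambert reflector whose albedo differs from $1$ by a quantity of order $1/\si$. The limiting intensity is harmonic, and its trace solves an equation involving $\sqrt{-\Delta}$. Their Theorem 2.3 gives weak convergence, without a rate, for a Lipschitz continuous source. They ask whether other powers of the Laplacian can be obtained, and whether other domains can be treated. They also ask for a proof by $L^2$ estimates, as a step towards other kinetic models.

We obtain every order $\g\in(0,2)$, in every bounded Lipschitz domain as well as in the half-space, for every source in $L^2$, and we determine the exact rate of convergence. The proof uses only $L^2$ estimates.

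The closest quantitative results known to us concern prescribed incoming data and nondegenerate scattering. For an interior source and small incoming data, Egger and Schlottbom \cite{ES} prove strong convergence in Lipschitz domains, and the rate $1/\si$ in $C^{1,1}$ domains. Guo and Wu \cite{GW} treat smooth nonconvex domains in $L^2$, and Ouyang and Wu \cite{OW} obtain the rate $\si^{-1/2}$ in polygons. These two papers allow anisotropic incoming data, which we do not consider. The operator $\Lam_\si$ defined below is the averaged albedo operator of inverse transport theory. For its diffusion limit see \cite{LLU,DFRV}; the estimates in \cite{DFRV} require a strictly convex smooth domain and data in a Sobolev space of high order. We know of no earlier optimal estimate in operator norm on Lipschitz domains, even for $\g=1$.

\subsection{Fractional Diffusion and Weighted Extensions}\label{SS-Ext}

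We recall the extension of Caffarelli and Silvestre \cite{CS}, in periodic form. If $\rho$ is the solution of finite energy of
$$
\Div(y^{1-\g}\grad\rho)=0\ \hbox{ on }\bT^d\times(0,+\infty)\,,\qquad\rho(x,0)=R(x)\,,
$$
then
\begin{equation}\label{CS}
-\lim_{y\to0}y^{1-\g}\partial_y\rho=d_\g(-\Delta_x)^{\g/2}R\,,\qquad d_\g:=2^{1-\g}\frac{\Gamma(1-\g/2)}{\Gamma(\g/2)}\,.
\end{equation}
The diffusion coefficient of a medium is proportional to the inverse of its scattering coefficient. This suggests taking a scattering coefficient proportional to $y^{\g-1}$.

\subsection{The Model}

Let $d\ge1$. The medium occupies a domain $Z$ of one of the following types:
\begin{itemize}
\item[(H)] $Z=\bT^d\times(0,+\infty)$, with points $z=(x,y)$;
\item[(B)] $Z$ is a bounded, connected, open subset of $\bR^{d+1}$ with Lipschitz boundary.
\end{itemize}
We write $\Si=\partial Z$, and $n$ is the outward unit normal.

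In case (H), set $V:=(0,1)$ and $\tau:=y$. In case (B), fix a vector field $V\in C^1_c(\bR^{d+1})$ such that $|V|=1$ near $\Si$ and $V\cdot n\le-c<0$ a.e.\ on $\Si$. Such a field exists by Lemma 1.5.1.9 in \cite{Gris}. In both cases $\Phi_t$ is the flow of $V$. In case (B), the \emph{depth} $\tau$ is defined by $\tau(\Phi_t(x)):=t$ for $x\in\Si$ and $0<t<1$, and by $\tau:=1$ in the rest of $Z$. It is comparable to $\dist(\cdot,\Si)$. If $\Si$ is of class $C^2$, one can choose $V$ so that the two functions agree near $\Si$.

Fix $\g\in(0,2)$ and set
$$
w:=\tau^{1-\g}\,.
$$
When $\g=1$ the medium is homogeneous, and the problem does not depend on $V$.

Let $\la\phi\ra$, or $\bar\phi$, be the average of $\phi$ over $\om\in\bS^d$, and let $b:=\la(\om\cdot n)^+\ra=|\bB^d|/|\bS^d|$, where $\bB^d$ is the unit ball of $\bR^d$. The radiative intensity $f_\si(z,\om)$ solves
\begin{equation}\label{RT}
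\left\{
\begin{aligned}
&\om\cdot\grad f_\si+\frac\si w\cL f_\si=0&&\hbox{ in }Z\times\bS^d\,,\\
&f_\si=(1-\al)S+\frac\al b\la(\om\cdot n)^+f_\si\ra&&\hbox{ on }\Si\,,\hbox{ for }\om\cdot n<0\,.
\end{aligned}
\right.
\end{equation}
Here $S\equiv S(x)$ is the source on the wall, $\al\in[0,1)$ is the albedo, and
$$
\cL\phi(\om):=\phi(\om)-\int_{\bS^d}p(\om,\om')\phi(\om')\dd\om'\,.
$$

\subsection{Scaling, Assumptions and Notation}

As in \cite{BGM}, we write $\al=\ka\si/(1+\ka\si)$ with $\ka\ge0$. Denote by $u_\si(x)$ the incoming value of $f_\si$, which does not depend on $\om$, and by $g_\si:=-\si\la(\om\cdot n)f_\si\ra$ the scaled net flux entering $Z$. The boundary condition in \eqref{RT} is equivalent to
\begin{equation}\label{BC}
u_\si+kg_\si=S\,,\qquad k:=\ka/b\,.
\end{equation}

We assume that $p\ge0$ is measurable, that
\begin{equation}\label{H1}
p(\om,\om')=p(\om',\om)=p(-\om,-\om')\,,\qquad\int_{\bS^d}p(\om,\om')\dd\om'=1\,,
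\end{equation}
and that, for some $\mu>0$,
\begin{equation}\label{H2}
\la\phi\cL\phi\ra\ge\mu\la(\phi-\bar\phi)^2\ra\,,\qquad\phi\in L^2(\bS^d)\,.
\end{equation}
The kernels in \cite{BGM} are symmetric, positive, square integrable and rotationally invariant, and they satisfy \eqref{H1}--\eqref{H2}. The operator $\cL$ is self-adjoint, has norm at most $2$, preserves parity in $\om$, and is invertible on functions of mean zero. We set
$$
\Om:=\cL^{-1}\om\,,\qquad A:=\la\Om\otimes\om\ra\,.
$$
The matrix $A$ is symmetric and positive definite.

All functions are real valued. The norm and inner product of $L^2(\Si)$ are $\|\cdot\|$ and $(\cdot|\cdot)$, and $L^2_0$ is the subspace of functions with mean zero. For $U\subset Z$ and $m\in\{w,1/w\}$, let
$$
\|\phi\|_{m,U}^2:=\int_Um\la|\phi|^2\ra\dd z\,,\qquad\|\phi\|_\Si^2:=\int_\Si\la|\om\cdot n|\phi^2\ra\dd x\,.
$$
We omit $U$ when $U=Z$. We set $Z_r:=\{\tau<r\}$. Finally $Z':=Z$ in case (B), and $Z':=Z_Y$ in case (H), where $Y\ge1$ is arbitrary but fixed.

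A \emph{chord} is a connected component of the intersection of $Z$ with a line. Both $w$ and $1/w$ are integrable on bounded subsets of $Z$. Hence, if $\|\om\cdot\grad\phi\|_w<\infty$, then $\phi(\cdot,\om)$ is absolutely continuous up to the endpoints on almost every chord of direction $\om$. The values at the endpoints define the trace of $\phi$. We solve \eqref{RT} in the space $\cW$ of those $\phi\in L^2_{loc}(Z\times\bS^d)$ for which
$$
\|\phi\|_\cW^2:=\|\om\cdot\grad\phi\|_w^2+\|\phi-\bar\phi\|_{1/w}^2+\|\phi\|_\Si^2<\infty\,.
$$

\section{Main Result}

\subsection{Heuristic approach}

The first two terms of Hilbert's expansion are
$$
f_\si\simeq\rho-\si^{-1}w\,\Om\cdot\grad\rho\,.
$$
Conservation of the flux and \eqref{BC} then lead to
\begin{equation}\label{Diff}
\Div(wA\grad\rho)=0\ \hbox{ in }Z\,,\qquad\rho+k\,wA\grad\rho\cdot n=S\ \hbox{ on }\Si\,.
\end{equation}

The expansion fails in the layer of optical thickness one along the wall. The width of this layer is
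$$
\ell:=\si^{-1/\g}\,.
$$
One expects an error comparable to the energy $\int_{Z_\ell}w|\grad\rho|^2$ stored there. The normal flux contributes about $\int_0^\ell t^{\g-1}\dd t$ to this energy, and the tangential gradient about $\int_0^\ell t^{1-\g}\dd t$. The predicted error is therefore $\ell^\bt=\si^{-\theta}$, where
$$
\bt:=\min(\g,2-\g)\,,\qquad\theta:=\frac\bt\g=\min\Big(1,\frac2\g-1\Big)\,.
$$
The proof below does not rely on this formal argument.

\subsection{The Limit Theorem}

Let $H$ be the space of $\vp\in H^1_{loc}(Z)$ such that
$$
E(\vp):=\int_ZwA\grad\vp\cdot\grad\vp\dd z<\infty\,.
$$
For $g\in L^2_0$, let $\rho_g\in H$ be the solution of the Neumann problem
$$
\int_ZwA\grad\rho_g\cdot\grad\vp\dd z=(g|\vp)\quad\hbox{ for all }\vp\in H
$$
whose trace belongs to $L^2_0$ (see \eqref{PoincH} below). Set $Ng:=\rho_g|_\Si$. The operator $N$ is bounded, self-adjoint, positive and one-to-one on $L^2_0$. The Dirichlet-to-Neumann operator $\Lam$ equals $N^{-1}$ on the range of $N$, and vanishes on constants. For $\ka>0$, problem \eqref{Diff} has a unique weak solution $\rho\in H$, and its trace $R$ solves
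\begin{equation}\label{Nonloc}
R+k\Lam R=S\,.
\end{equation}
The kinetic analogue of $\Lam$ is the map $\Lam_\si:u_\si\mapsto g_\si$, obtained by solving \eqref{RT} with $\al=0$.

\begin{Thm}\label{T}
Let $Z$ be of type (H) or (B), let $0<\g<2$, and assume \eqref{H1}--\eqref{H2}. There exist $\si_0$ and $C$, depending only on $Z,Z',V,\g$ and $p$, such that the following statements hold.

\smallskip\noindent
(a) For all $\si>0$, $\ka\ge0$ and $S\in L^2(\Si)$, problem \eqref{RT} has a unique solution $f_\si\in\cW$.

\smallskip\noindent
(b) For $\si\ge\si_0$, the operator $\Lam_\si$ is bounded and self-adjoint on $L^2(\Si)$, and invertible on $L^2_0$. On $L^2_0$ one has
\begin{equation}\label{Main}
\frac1{2b\si}\,\rI\le\Lam_\si^{-1}-\Lam^{-1}\le\frac C{\si^\theta}\,\rI\,.
\end{equation}
For all $\ka>0$ and $S\in L^2(\Si)$,
\begin{equation}\label{Unif}
\|u_\si-R\|\le C\si^{1-\theta}(1-\al)\|S\|\,.
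\end{equation}

\smallskip\noindent
(c) For each $\ka>0$ there is a constant $C_\ka$ such that, for $\si\ge\si_0$ and $S\in L^2(\Si)$,
$$
\begin{aligned}
\|f_\si-\rho\|_{1/w,Z'}+\|f_\si-R\|_\Si+\|g_\si-\Lam R\|&\le C_\ka\si^{-\theta}\|S\|\,,\\
\big\|\si w^{-1}(f_\si-\la f_\si\ra)+\Om\cdot\grad\rho\big\|_w&\le C_\ka\si^{-\theta/2}\|S\|\,.
\end{aligned}
$$

\smallskip\noindent
(d) The exponent $\theta$ is optimal. For fixed $\ka>0$, and for each $S\in L^2(\Si)$ such that $R$ is not locally constant,
$$
\liminf_{\si\to+\infty}\si^\theta\|u_\si-R\|>0\,.
$$
\end{Thm}

If $\Si$ is connected, statement (d) applies to every nonconstant $S$. It applies to some $S$ in any case, since $N$ has infinite rank. For $\g\le1$, the two bounds in \eqref{Main} have the same order, and \eqref{Unif} reads $\|u_\si-R\|\le C(1-\al)\|S\|$, whatever the relation between $\al$ and $\si$.

For a rotationally invariant kernel, $A=\frac{\la\om\cdot\Om\ra}{d+1}\rI$. Since $|\bS^d|=(d+1)|\bB^{d+1}|$, Theorem \ref{T} and \eqref{CS} give the following.

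\begin{Cor}
In case (H), suppose in addition that $p$ is rotationally invariant. Fix $\ka>0$ and a nonconstant $S\in L^2(\bT^d)$. Let $R$ be the solution of
$$
R+\ka\la\om\cdot\Om\ra\tfrac{|\bB^{d+1}|}{|\bB^d|}\,d_\g\,(-\Delta_x)^{\g/2}R=S\,.
$$
For large $\si$, the error $\|u_\si-R\|$ lies between two positive multiples of $\si^{-\theta}$.
\end{Cor}

In particular, isotropic scattering suffices to produce every power $(-\Delta_x)^{\g/2}$ with $0<\g<2$. For $\g=1$ and $S\in W^{1,\infty}(\bT^d)$, the bounded solution constructed in \cite{BGM} belongs to $\cW$, by Step 5 of that paper. Statement (c) therefore turns each of the four weak limits in \cite{BGM} into a strong limit with a rate (on $Z'$ for the first one).

We use the classical even-parity formulation of transport theory \cite{Vlad}. In it, the diffusion approximation is an orthogonal projection. We then use an Aubin--Nitsche duality argument, as is done for rates in homogenization (see for instance \cite{KLS}). The two main ingredients are Lemmas \ref{L-Rellich} and \ref{L-Layer}. For $\g=1$ and no interior source, the first one follows from the work of Jerison and Kenig \cite{JK}. Our proof starts from Savar\'e's method of inward translations \cite{Sav}. For $\g>1$ a single translation produces a term of the wrong sign, and we average the translations against the kernel of a fractional derivative of order $2-\g$.

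\section{Proof of Theorem \ref{T}}

The letters $c$ and $C$ denote positive constants depending only on $Z,Z',V,\g$ and $p$. From Step 4 on, $\si\ge\si_0$, where $\si_0\ge1$ is so large that the fixed multiples of $\ell$ which occur are smaller than $1$ and than the number $r_0$ of Step 1.

\subsection{Step 1: rays and Poincar\'e inequalities}

In a chart where $Z$ lies above the graph of a Lipschitz function $\zeta$, the function $y-\zeta(x)$ increases along the flow at a rate bounded from below. Hence a trajectory crosses $\Si$ at most once, and does so inwards. Moreover, $(x,t)\mapsto\Phi_t(x)$ is bi-Lipschitz from $\Si\times[-1,1]$ onto its image. In particular $\tau$ has a bounded gradient, $\Phi_s(Z)=\{\tau>s\}$ for $0<s<1$, and $\dist(\Phi_t(x),\Si)\ge c|t|$ for $|t|\le1$.

Near $\Si$ one has $|\Phi_s(z)-z-s\om|\le|s||\om-V(z)|+Cs^2$. Therefore there are small $\delta,r_0>0$ with the following properties.
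\begin{itemize}
\item[(G1)] If $x\in\Si$, $|\om-V(x)|<2\delta$ and $0<s\le2r_0$, then $x+s\om\in Z$ and $cs\le\tau(x+s\om)\le Cs$. Consequently $|\om\cdot n(x)|\ge c$ wherever $n(x)$ exists.
\item[(G2)] If $\tau(z)\le r_0$ and $\om\in K(z):=\{\om\in\bS^d:|\om-V(z)|<\delta\}$, then $z=x+s\om$, with $x$ and $\om$ as in (G1) and $s\le2\tau(z)$.
\end{itemize}
For (G1), compare $x+s\om$ with $\Phi_s(x)$. For (G2), compare $z-2\tau(z)\om$ with $\Phi_{-2\tau(z)}(z)$, which lies outside $Z$ at a distance at least $c\tau(z)$. In case (H) one can take $r_0=+\infty$.

On the chords of direction $\om$, parametrized by $z=x\pm s\om$ from an endpoint $x\in\Si$, the area formula gives $\dd z=|\om\cdot n(x)|\dd x\dd s$. Let $I$ be a segment of such a chord with endpoint $x$, and let $m_I:=\int_Iw^{-1}\dd s$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{Ray1}
\sup_I|\phi(\cdot,\om)-\phi(x,\om)|^2\le m_I\int_Iw|\om\cdot\grad\phi|^2\dd s\,,
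\end{equation}
and hence
\begin{equation}\label{Ray2}
\int_Iw^{-1}\phi^2\dd s\le2m_I\phi(x,\om)^2+2m_I^2\int_Iw|\om\cdot\grad\phi|^2\dd s\,.
\end{equation}
A segment of length $r$ as in (G1) has $m_I\le Cr^\g$. Besides,
$$
\la\phi^2\ra(z)\le C\int_{K(z)}\phi^2\dd\om+C\la(\phi-\bar\phi)^2\ra(z)\quad\hbox{ for }\tau(z)\le r_0\,.
$$
Thus (G2) and \eqref{Ray2} imply, for $r\le r_0$,
\begin{equation}\label{Poinc}
\|\phi\|_{1/w,Z_r}^2\le C\Big(r^\g\|\phi\|_\Si^2+r^{2\g}\|\om\cdot\grad\phi\|_{w,Z_{Cr}}^2+\|\phi-\bar\phi\|_{1/w,Z_r}^2\Big)\,.
\end{equation}

In case (B), take a Lipschitz cutoff equal to $0$ on $Z_{r_0/2}$ and to $1$ outside $Z_{r_0}$, and apply the one-dimensional Poincar\'e inequality on each chord to its product with $\phi$. Together with \eqref{Poinc}, this shows that in both cases
\begin{equation}\label{PoincW}
\|\phi\|_{1/w,Z'}\le C\|\phi\|_\cW\,.
\end{equation}
It follows that $\cW$ is complete. Indeed, a Cauchy sequence has a subsequence converging in $W^{1,1}$ on the bounded segments of almost every chord, and this identifies the limit of the traces.

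Green's formula is obtained by integrating along chords. In case (H) one inserts a cutoff at height $r$, and we shall only integrate products $\phi\psi$ with $\phi\in\cW$ and $\|\psi\|_{1/w}<\infty$. By \eqref{Poinc}, the resulting error is at most
\begin{equation}\label{Infty}
Cr^{-1}\|\phi\|_{w,Z_{2r}\setminus Z_r}\|\psi\|_{1/w,Z\setminus Z_r}\le C\|\phi\|_\cW\|\psi\|_{1/w,Z\setminus Z_r}\,,
\end{equation}
which tends to $0$ as $r\to+\infty$.

Finally, let $\vp\in H$. Then $\vp\in W^{1,1}(Z')$, and integration along the flow gives
\begin{equation}\label{Flow}
\|\vp\circ\Phi_s-\vp\|^2\le Cs^\g\|\grad\vp\|_{w,Z_s}^2\,,\qquad0<s<1\,.
\end{equation}
Combine this inequality, for $s=1/2$, with the usual Poincar\'e and trace inequalities in the Lipschitz domain $Z'\cap\{\tau>1/2\}$, and then use \eqref{PoincW}. We find that $H\subset\cW$ and that
\begin{equation}\label{PoincH}
\|\vp\|+\|\vp\|_{1/w,Z'}\le CE(\vp)^{1/2}\qquad\hbox{ if }\vp|_\Si\in L^2_0\,.
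\end{equation}

\subsection{Step 2: the even-parity formulation}

Let $\cW_e$ be the subspace of $\cW$ consisting of even functions of $\om$. On $\Si$, set $P\phi:=\la|\om\cdot n|\phi\ra/(2b)$. For $\phi,\phi'\in\cW_e$, define
$$
\begin{aligned}
a_\si(\phi,\phi'):={}&\int_Zw\la(\om\cdot\grad\phi)\cL^{-1}(\om\cdot\grad\phi')\ra\dd z+\si^2\int_Zw^{-1}\la\phi\cL\phi'\ra\dd z\\
&+\si\int_\Si\la|\om\cdot n|(\phi-P\phi)(\phi'-P\phi')\ra\dd x\,,
\end{aligned}
$$
and $[\phi]^2:=a_\si(\phi,\phi)$. Uniformly in $\si$, the quantity $[\phi]^2$ is comparable to
$$
\|\om\cdot\grad\phi\|_w^2+\si^2\|\phi-\bar\phi\|_{1/w}^2+\si\|\phi-P\phi\|_\Si^2\,.
$$
Moreover $[\vp]^2=E(\vp)$ for $\vp\in H$.

Let $f\in\cW$ solve \eqref{RT}, with incoming value $u$ and flux $g$. Let $f^e$ and $f^o$ be its even and odd parts. Then
\begin{equation}\label{EO}
\si f^o=-w\cL^{-1}(\om\cdot\grad f^e)\,,\qquad\om\cdot\grad f^o=-\si w^{-1}\cL f^e\,,
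\end{equation}
and on $\Si$
\begin{equation}\label{EOB}
(\om\cdot n)f^o=|\om\cdot n|(f^e-u)\,,\qquad u=Pf^e+\frac g{2b\si}\,.
\end{equation}
The second identity in \eqref{EOB} is the average of the first. Multiply the second equation in \eqref{EO} by $\si\phi$ and apply Green's formula. With \eqref{BC}, this gives
\begin{equation}\label{Var}
a_\si(f^e,\phi)=(g|P\phi)\quad\hbox{ for all }\phi\in\cW_e\,,\qquad g=\frac{S-Pf^e}{k_\si}\,,
\end{equation}
where $k_\si:=k+1/(2b\si)$. For fixed $\si$, the form $[\phi]^2+k_\si^{-1}\|P\phi\|^2$ is equivalent to $\|\phi\|_\cW^2$. By the Lax--Milgram theorem, \eqref{Var} has a unique solution $f^e\in\cW_e$, which depends continuously on $S$. This proves uniqueness for \eqref{RT}.

Conversely, start from the solution of \eqref{Var}. Define $f^o$ by the first formula in \eqref{EO}, and $u$ by the second formula in \eqref{EOB}. Then \eqref{Var} becomes
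$$
\int_Z\big\la\si w^{-1}\phi\cL f^e-f^o\,\om\cdot\grad\phi\big\ra\dd z+\int_\Si\la|\om\cdot n|(f^e-u)\phi\ra\dd x=0\,.
$$
This identity holds for all $\phi\in\cW$, since each term vanishes when $\phi$ is odd. Test functions with compact support give the second equation in \eqref{EO}, so that $f^o$ has a trace.

Next let $r>0$, and let $\lambda$ be a bounded measurable function on the incoming part of $\Si\times\bS^d$. Take $\phi(x+s\om,\om)=\lambda(x,\om)(1-s/r)^+$ on the chords with an entry point $x$ and of length greater than $r$, and $\phi=0$ on the other chords. Then $\phi\in\cW$, and integration along chords gives $f^o+f^e-u=0$ at the entry points of these chords. As $r$ is arbitrary, the first identity in \eqref{EOB} holds for $\om\cdot n<0$, and by parity for all $\om$. Hence $f=f^e+f^o$ belongs to $\cW$, has incoming value $u$ and flux $g$, and satisfies \eqref{BC}. This proves statement (a), and shows that $\Lam_\si$ is bounded.

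\subsection{Step 3: the energy of the limit near the wall}

Let $g\in L^2(\Si)$, and let $h\equiv h(z)$ vanish outside $Z'$. Assume that
\begin{equation}\label{Data}
\|g\|+\|h\|_w\le1\,,\qquad\int_\Si g\dd x+\int_Zh\dd z=0\,.
\end{equation}
By \eqref{PoincH}, there is $\rho\in H$ with $E(\rho)\le C$ such that
\begin{equation}\label{Neu}
\int_ZwA\grad\rho\cdot\grad\vp\dd z=(g|\vp)+\int_Zh\vp\dd z\quad\hbox{ for all }\vp\in H\,.
\end{equation}
In Steps 3 and 5, $\rho$ denotes this function. Set
$$
e:=A\grad\rho\cdot\grad\rho\,,\qquad M(r):=\int_{Z_r}we\dd z\,.
$$

\begin{Lem}\label{L-Rellich}
One has $M(r)\le Cr^\bt$ for all $r>0$.
\end{Lem}

\begin{proof}
It suffices to consider $r<1/2$. For $0<s\le1/2$, set $\rho_s:=\rho\circ\Phi_s$. Let $w_s:=w\circ\Phi_{-s}$ on $\{\tau>s\}$, and $w_s:=0$ elsewhere. Since $D\Phi_s=\rI+O(s)$, a change of variables gives
\begin{equation}\label{Shift}
E(\rho_s)\le(1+Cs)\int_Zw_se\dd z\,.
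\end{equation}

Let $\g_1:=\min(1,\g)$. The integral in time of $1/w$ along a piece of trajectory of duration $s$, contained in $Z$ and meeting $Z'$, is at most $Cs^{\g_1}$. We use this fact once in the Cauchy--Schwarz inequality, and once more after the change of variables $z\mapsto\Phi_t(z)$:
$$
\|\rho_s-\rho\|_{1/w,Z'}^2\le Cs^{\g_1}\int_0^s\!\!\int_{Z'}\frac{(we)(\Phi_t(z))}{w(z)}\dd z\dd t\le Cs^{2\g_1}E(\rho)\,.
$$
If the right hand side of \eqref{Shift} is finite, then $\rho_s\in H$. The convexity of $E$, together with \eqref{Neu} and \eqref{Flow}, then gives
$$
E(\rho)-E(\rho_s)\le2(g|\rho-\rho_s)+2\int_Zh(\rho-\rho_s)\dd z\le Cs^{\g/2}M(s)^{1/2}+Cs^{\g_1}\,.
$$
With \eqref{Shift} and $E(\rho)\le C$, we conclude that
\begin{equation}\label{Key}
\int_Z(w-w_s)e\dd z\le Cs^{\g/2}M(s)^{1/2}+Cs^{\g_1}\,.
\end{equation}
This also holds when $\int_Zw_se\dd z=+\infty$, the left hand side being $-\infty$.

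\smallskip\noindent
\emph{Case $\g\le1$.} Here $w_s\le w$, and $w_s=0$ on $Z_s$. The left hand side of \eqref{Key} is thus at least $M(s)$, and Young's inequality gives $M(s)\le Cs^\g$.

\smallskip\noindent
\emph{Case $\g>1$.} Here $\bt=2-\g\in(0,1)$ and $w=\tau^{\bt-1}$. Let $\nu$ be the measure $\bt s^{-1-\bt}\dd s$ on $(r,1/2)$. Its mass is $r^{-\bt}-2^\bt$, and $\int s\dd\nu\le C$.

At a point of depth $t\le r$, one has $\int w_s\dd\nu=0$. At a point of depth $t\in(r,1)$,
$$
\int w_s\dd\nu\le\int_r^t(t-s)^{\bt-1}\bt s^{-1-\bt}\dd s=\frac1t\Big(\frac{t-r}r\Big)^\bt\le r^{-\bt}w\,.
$$
At a point of depth $t\ge1$, one has $|w-w_s|\le Csw$. Hence, everywhere in $Z$,
$$
\int(w-w_s)\dd\nu\ge r^{-\bt}w\indc_{Z_r}-Cw\,.
$$
Set $m(s):=s^{-\bt}M(s)$, so that $s^{\g/2}M(s)^{1/2}=s\,m(s)^{1/2}$. Integrating \eqref{Key} against $\nu$ yields
$$
m(r)\le C+C\sup_{[r,1/2]}m^{1/2}\,,\qquad0<r<1/2\,.
$$
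For each $r_1>0$, the number $m^*:=\sup_{[r_1,1/2]}m$ is finite and satisfies $m^*\le C+C\sqrt{m^*}$. Thus $m^*\le C$, independently of $r_1$.
\end{proof}

We deduce a bound on the second derivatives of $\rho$. Set $\xi:=w\grad\rho$. In $Z$ one has $|\grad w|\le Cw/\tau$ and
$$
\Div(A\grad\rho)=-w^{-1}(h+\grad w\cdot A\grad\rho)\,.
$$
Apply the interior $H^2$ estimate for $\Div(A\grad\,\cdot)$, with a cutoff equal to $1$ on $Z_{2r}\setminus Z_r$ and supported in $Z_{4r}\setminus Z_{r/2}$. Since $w^2/\tau^2=\tau^{-2\g}$, it gives
$$
\|\grad\xi\|_{w,Z_{2r}\setminus Z_r}^2\le Cr^{-2\g}M(4r)+C\|h\|_{w,Z_{4r}\setminus Z_{r/2}}^2\,.
$$
We sum over $r=2^j\ell$ with $j\ge0$, using Lemma \ref{L-Rellich} and $\bt<2\g$. As $\si^{-2}=\ell^{2\g}$, we obtain, for $\si\ge1$,
\begin{equation}\label{Hess}
\si^{-2}\|\grad\xi\|_{w,Z\setminus Z_\ell}^2\le C\ell^\bt+C\si^{-2}\le C\si^{-\theta}\,.
\end{equation}

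\subsection{Step 4: kinetic functions in the boundary layer}

In the layer of width $\ell$, an element of $\cW_e$ is close to a function of $z$ alone which has finite energy. Recall that $\ell^\g=1/\si$.

\begin{Lem}\label{L-Layer}
For each $\phi\in\cW_e$ there is a Lipschitz function $\phi_0\equiv\phi_0(z)$ on $Z_1$ such that $\phi_1:=\phi-\phi_0$ satisfies
$$
\|\om\cdot\grad\phi_1\|_{w,Z_{2\ell}}^2+\si^2\|\phi_1\|_{1/w,Z_{2\ell}}^2+\si\|\phi_1\|_\Si^2\le C[\phi]^2\,.
$$
\end{Lem}

\begin{proof}
Let $\eta\in C_c^\infty(\{|v|<\delta/2\})$ have integral $1$, and set
$$
\vp(x):=\int\eta(v)\,\bar\phi(x+\ell V(x)+\ell v)\dd v\,,\qquad x\in\Si\,.
$$
The points at which $\bar\phi$ is evaluated have the form $x+s\om$, with $\om\in K(x)$ and $\ell/2<s<2\ell$. By (G1), their depth is comparable to $\ell$. The function $\vp$ is a mollification of $\bar\phi$ composed with the map $x\mapsto x+\ell V(x)$, so it is Lipschitz continuous. Using $\int\eta=1$ and $\int\grad\eta=0$, and passing to polar coordinates, we obtain
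$$
|\vp(x)-P\phi(x)|^2+\ell^2|\grad_\Si\vp(x)|^2\le\frac C\ell\int_{K(x)}\int_{\ell/2}^{2\ell}|\bar\phi(x+s\om)-P\phi(x)|^2\dd s\dd\om\,.
$$
Write $\bar\phi(x+s\om)-P\phi(x)$ as
$$
(\bar\phi-\phi)(x+s\om,\om)+\big(\phi(x+s\om,\om)-\phi(x,\om)\big)+(\phi-P\phi)(x,\om)\,,
$$
and integrate over $\Si$. We use the area formula, the bound $|\om\cdot n|\ge c$, and \eqref{Ray1} for the middle term. This gives
$$
\begin{aligned}
\|\vp-P\phi\|^2+\ell^2\|\grad_\Si\vp\|^2&\le C\Big(\ell^{-\g}\|\phi-\bar\phi\|_{1/w}^2+\ell^\g\|\om\cdot\grad\phi\|_w^2+\|\phi-P\phi\|_\Si^2\Big)\\
&\le C\si^{-1}[\phi]^2\,.
\end{aligned}
$$
Set $\phi_0(\Phi_t(x)):=\vp(x)$. Then $\si\|\phi_1\|_\Si^2\le C[\phi]^2$, and
$$
\|\grad\phi_0\|_{w,Z_{C\ell}}^2\le C\ell^{2-\g}\|\grad_\Si\vp\|^2\le C[\phi]^2\,.
$$
Since $\phi_1-\bar\phi_1=\phi-\bar\phi$, the remaining bound follows from \eqref{Poinc}, applied to $\phi_1$ with $r=2\ell$.
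\end{proof}

\subsection{Step 5: the consistency error}

Let $g,h$ and $\rho$ be as in \eqref{Data}--\eqref{Neu}. For $\phi\in\cW_e$, set
$$
\cR(\phi):=a_\si(\rho,\phi)-(g|P\phi)-\int_Zh\bar\phi\dd z\,.
$$
Since $\rho$ does not depend on $\om$, one has $a_\si(\rho,\phi)=\int_Z\la(\Om\cdot\xi)\,\om\cdot\grad\phi\ra\dd z$. We claim that
\begin{equation}\label{Res}
|\cR(\phi)|\le C\si^{-\theta/2}[\phi]\,.
\end{equation}

Let $\chi:=\min(1,(\tau/\ell-1)^+)$, and use Lemma \ref{L-Layer} to write
$$
\phi=(1-\chi)\phi_0+(1-\chi)\phi_1+\chi\phi\,.
$$
The first term belongs to $H$, and $\cR$ vanishes on $H$ by \eqref{Neu}.

For the second term, note that $w|\grad\chi|^2\le C\si^2/w$. Hence Lemma \ref{L-Layer} gives $\|\om\cdot\grad((1-\chi)\phi_1)\|_w\le C[\phi]$. By Lemmas \ref{L-Rellich} and \ref{L-Layer},
$$
|\cR((1-\chi)\phi_1)|\le C\big(M(2\ell)^{1/2}+\si^{-1/2}+\si^{-1}\big)[\phi]\le C\si^{-\theta/2}[\phi]\,.
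$$

The third term vanishes near $\Si$, and we integrate by parts, using \eqref{Infty} in case (H). Since $\la\om\cdot\grad(\Om\cdot\xi)\ra=\Div(A\xi)=-h$, the terms containing $\bar\phi$ alone cancel:
$$
\cR(\chi\phi)=-\int_Z\chi\big\la(\phi-\bar\phi)\,\om\cdot\grad(\Om\cdot\xi)\big\ra\dd z\,.
$$
By \eqref{Hess},
$$
|\cR(\chi\phi)|\le C\|\phi-\bar\phi\|_{1/w}\|\grad\xi\|_{w,Z\setminus Z_\ell}\le C\si^{-\theta/2}[\phi]\,.
$$
This proves \eqref{Res}. For data that are not normalized, the right hand side of \eqref{Res} is multiplied by $\|g\|+\|h\|_w$.

\subsection{Step 6: the upper bounds}

For $g\in L^2_0$ and $h=0$, inequality \eqref{Res} and $[\rho_g]\le C\|g\|$ imply that $|(g|P\phi)|\le C\|g\|[\phi]$. Choosing $g=P\phi$ shows that $\|P\phi\|\le C[\phi]$ whenever $P\phi\in L^2_0$. Thus $[\,\cdot\,]$ is a Hilbert norm on $\{\phi\in\cW_e:P\phi\in L^2_0\}$. For each $g\in L^2_0$, there is a unique $\phi_g$ in this space such that
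$$
a_\si(\phi_g,\phi)=(g|P\phi)\quad\hbox{ for all }\phi\in\cW_e\,,
$$
and $[\phi_g]\le C\|g\|$.

Compare this with \eqref{EOB}--\eqref{Var}. Taking $\phi=1$ in \eqref{Var} shows that $\Lam_\si$ takes its values in $L^2_0$. Moreover, $\Lam_\si$ vanishes on constants and is invertible on $L^2_0$, with inverse
$$
N_\si g=P\phi_g+\frac g{2b\si}\,.
$$
Since $(P\phi_g|g')=a_\si(\phi_g,\phi_{g'})$, the operators $N_\si$ and $\Lam_\si$ are self-adjoint.

Set $F:=\phi_g-\rho_g$ and $T:=N_\si-N$. For $\phi\in\cW_e$ one has $a_\si(F,\phi)=-\cR(\phi)$. Hence
\begin{equation}\label{Gal}
a_\si(F,\vp)=0\quad\hbox{ for all }\vp\in H\,,\qquad[F]\le C\si^{-\theta/2}\|g\|\,.
\end{equation}
It follows that $(g|PF)=a_\si(\phi_g,F)=[F]^2$, so that
\begin{equation}\label{Ident}
(Tg|g)=\frac{\|g\|^2}{2b\si}+[F]^2\,.
\end{equation}
This proves \eqref{Main}. As $T$ is self-adjoint, $\|T\|\le C\si^{-\theta}$.

Let $f$ be the solution of the transport equation with incoming value $u=N_\si g$, so that $f^e=\phi_g$. By \eqref{EOB} and \eqref{Ident},
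\begin{equation}\label{Trace}
\|f^o\|_\Si^2=\|f^e-u\|_\Si^2=\|F-PF\|_\Si^2+\frac{\|g\|^2}{2b\si^2}\le\frac{(Tg|g)}\si\,.
\end{equation}
By \eqref{EO},
$$
\si w^{-1}(f-\bar f)+\Om\cdot\grad\rho_g=\si w^{-1}(F-\bar F)-\cL^{-1}(\om\cdot\grad F)\,.
$$
Since $\theta\le1$, these formulas and \eqref{Gal} yield
\begin{equation}\label{Est1}
\begin{aligned}
\|f-u\|_\Si&\le C\si^{-\theta}\|g\|\,,\\
\big\|\si w^{-1}(f-\bar f)+\Om\cdot\grad\rho_g\big\|_w&\le C\si^{-\theta/2}\|g\|\,.
\end{aligned}
\end{equation}

We estimate $\bar F$ by duality. Let $h$ vanish outside $Z'$, with $\|h\|_w<\infty$, and let $g'$ be the constant $-|\Si|^{-1}\int_Zh\dd z$. Then $\|g'\|\le C\|h\|_w$. Denote by $\cR'$ the functional of Step 5 for the data $(g',h)$. By the orthogonality in \eqref{Gal}, and since $PF\in L^2_0$, one has $\cR'(F)=-\int_Zh\bar F\dd z$. Therefore
$$
\Big|\int_Zh\bar F\dd z\Big|\le C\si^{-\theta/2}\|h\|_w[F]\le C\si^{-\theta}\|h\|_w\|g\|\,.
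$$
Besides, $\|F-\bar F\|_{1/w}+\|f^o\|_{1/w}\le C\si^{-1}([F]+[\phi_g])$. Altogether
\begin{equation}\label{Est2}
\|f-\rho_g\|_{1/w,Z'}\le C\si^{-\theta}\|g\|\,.
\end{equation}

We return to problems \eqref{RT} and \eqref{Diff}, with $\ka>0$. Both reproduce constant sources exactly, so we may assume that $S\in L^2_0$. Then $u_\si$ and $R$ belong to $L^2_0$. Set $g:=\Lam R$, so that the solution of \eqref{Diff} is $\rho=\rho_g$. By \eqref{BC} and \eqref{Nonloc},
$$
(N_\si+k)g_\si=S=(N+k)g\,.
$$
Consequently
\begin{equation}\label{Resolv}
u_\si-R=k(g-g_\si)=k(N+k)^{-1}Tg_\si\,.
\end{equation}
Since $N_\si+k\ge k_\si$,
$$
\|g_\si\|\le k_\si^{-1}\|S\|\le2b\si(1-\al)\|S\|\,.
$$
As $\|k(N+k)^{-1}\|\le1$, this proves \eqref{Unif}, and completes the proof of statement (b).

For fixed $\ka$, we have obtained $\|g_\si\|\le\|S\|/k$ and
$$
\|u_\si-R\|+\|g_\si-g\|\le C_\ka\si^{-\theta}\|S\|\,.
$$
By \eqref{PoincH},
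$$
\|\rho_{g_\si}-\rho\|_{1/w,Z'}+\|\grad(\rho_{g_\si}-\rho)\|_w\le C\|g_\si-g\|\,.
$$
Statement (c) follows from these bounds and from \eqref{Est1}--\eqref{Est2}, applied with $g_\si$ in place of $g$.

\subsection{Step 7: the lower bound}

Fix $\ka>0$ and $S\in L^2_0$ such that $R$ is not locally constant. Then $g=\Lam R\neq0$, and $g$ does not depend on $\si$. By \eqref{Resolv},
$$
\frac{k+\|N\|}k\,\|u_\si-R\|\ge\|Tg_\si\|\ge\frac{(Tg|g)}{\|g\|}-C_\ka\si^{-2\theta}\|S\|\,.
$$
Setting $\cE:=(Tg|g)$, it is enough to prove that $\liminf\si^\theta\cE>0$. For $\g\le1$, this follows from \eqref{Ident}.

Assume that $\g>1$. Let $f$ and $F$ be associated with $g$ as in Step 6, and let $\psi:=\si f^o$. By \eqref{EO}, \eqref{Ident} and \eqref{Trace},
$$
\|w^{-1}\psi+\Om\cdot\grad\rho\|_w^2\le C\cE\,,\qquad\|\om\cdot\grad\psi\|_w^2\le C\si^2\cE\,,\qquad\|\psi\|_\Si^2\le\si\cE\,.
$$

For $v\in\bR^{d+1}$ one has $\la(\Om\cdot v)^2\ra\ge\frac14\la(\om\cdot v)^2\ra$. Since $\Om\in L^2(\bS^d)$, we can fix $\epsilon>0$ such that
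\begin{equation}\label{Nondeg}
\big\la\indc_{|\om\cdot n'|>\epsilon}(\Om\cdot v)^2\big\ra\ge c|v|^2\quad\hbox{ for all }v\in\bR^{d+1}\hbox{ and }n'\in\bS^d\,.
\end{equation}
Let $L:=3/\epsilon$. Let $G$ be the set of $(z,\om)\in Z\times\bS^d$ such that $z$ is within distance $L\ell$ of an endpoint of its chord of direction $\om$. Because $\g>1$, every segment $I$ of length at most $L\ell$ issued from $\Si$ has $m_I\le C\ell^\g=C/\si$. By \eqref{Ray2},
$$
\iint_Gw^{-1}\psi^2\dd z\dd\om\le C\si^{-1}\|\psi\|_\Si^2+C\si^{-2}\|\om\cdot\grad\psi\|_w^2\le C\cE\,.
$$
Hence
\begin{equation}\label{OnG}
\iint_Gw(\Om\cdot\grad\rho)^2\dd z\dd\om\le C\cE\,.
\end{equation}

Let $\Si_\ell$ be the set of $x\in\Si$ such that $(z-x)\cdot n(x)\le\ell$ for all $z\in Z$ with $|z-x|<(L+2)\ell$. A point at which $\Si$ has a tangent plane belongs to $\Si_\ell$ for all small $\ell$. By Rademacher's theorem, $|\Si\setminus\Si_\ell|\to0$ as $\ell\to0$.

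Let $x\in\Si_\ell$, $0<t<\ell$ and $|\om\cdot n(x)|>\epsilon$. Since $|\Phi_t(x)-x|\le\ell$, one of the two points $z=\Phi_t(x)\pm L\ell\om$ satisfies $(z-x)\cdot n(x)\ge2\ell$, and so lies outside $Z$. Thus $(\Phi_t(x),\om)\in G$. By \eqref{Nondeg} and \eqref{OnG},
$$
\int_0^\ell t^{\bt-1}\int_{\Si_\ell}|\grad\rho(\Phi_t(x))|^2\dd x\dd t\le C\cE\,.
$$
On $\Si\setminus\Si_\ell$ we use Lemma \ref{L-Rellich} instead. The Cauchy--Schwarz inequality gives
$$
\frac\bt{\ell^\bt}\int_0^\ell t^{\bt-1}\int_\Si|\grad\rho(\Phi_t(x))|\dd x\dd t\le C(\si^\theta\cE)^{1/2}+C|\Si\setminus\Si_\ell|^{1/2}\|g\|\,.
$$

Suppose that $\si^\theta\cE\to0$ along a sequence $\si\to+\infty$. Then there are $t_j\to0$ such that $\rho\circ\Phi_{t_j}\in W^{1,1}(\Si)$ and $\grad_\Si(\rho\circ\Phi_{t_j})\to0$ in $L^1(\Si)$. By \eqref{Flow}, $\rho\circ\Phi_{t_j}\to R$ in $L^2(\Si)$. Hence $R$ is locally constant, contrary to our assumption. This proves statement (d), and completes the proof of Theorem \ref{T}.

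\section{Open Problems}

Three questions are not settled here.

\smallskip\noindent
(a) Does a similar theorem hold for the linearized Boltzmann or BGK equation, as asked in \cite{BGM}? Our proof makes no use of the maximum principle. It does use the invertibility of $\cL$ on odd functions, which fails when collisions conserve momentum.

\smallskip\noindent
(b) For $\g>1$, can the depth $\tau$ be replaced by the Euclidean distance to the boundary in a general Lipschitz domain, with the same rate? The two functions can be made to agree near a $C^2$ boundary. In general they are only comparable, and the proof of Lemma \ref{L-Rellich} uses the exact form of $w$ along the flow.

\smallskip\noindent
(c) Does $\si^\theta(\Lam_\si^{-1}-\Lam^{-1})$ have a weak limit? Theorem \ref{T} gives the size of this operator but does not identify a leading term. For $\g\le1$ one expects the extrapolation length of the Milne problem to appear.

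\end{document}
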